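\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bn}{\mathbf n}
\newcommand{\bg}{\bar g}
\newcommand{\dist}{\mathsf d}
\newcommand{\od}{\bar{\mathsf d}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Ricm}{\Ric_-}

\title{Castillon's theorem in dimension three}
\author{Claude}
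\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete three-manifold on which $-\Delta-\lambda\Ricm$ is non-negative for some $\lambda>1$ has at most cubic volume growth, with a constant depending on $\lambda$ only. In dimension at least four, the corresponding statement fails for every $\lambda$. This decides in which dimensions Castillon's area bound has an analogue, a problem raised by Carron. The proof rests on a time change which turns the manifold into an $\RCD(0,N)$ space but need not be bi-Lipschitz. We deduce that complete two-sided stable minimal hypersurfaces in non-negatively curved four-manifolds have at most cubic volume growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold with volume measure $\nu$, and let $\Ricm\ge0$ be the negative part of the lowest eigenvalue of its Ricci tensor. For $\lambda>0$, consider the spectral condition
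\begin{equation}\label{S}\tag{$\mathrm S_\lambda$}
\lambda\int_M\Ricm\varphi^2\di\nu\le\int_M|d\varphi|^2\di\nu\qquad\text{for all }\varphi\in C_c^\infty(M).
\end{equation}
By a theorem of Castillon \cite{Cas}, a surface satisfying \eqref{S} with $\lambda>1/4$ has at most quadratic area growth. Carron raised the problem of finding an analogue in higher dimension, and he expected that \eqref{S} alone would not suffice \cite[Section 1]{Car19}. He proved the bound $\nu(B(x,R))\le CR^n$ for $\lambda>n-2$ under two more assumptions: a Euclidean Sobolev inequality, and the existence of a solution of $\Delta u+\lambda\Ricm u=0$ lying between two positive constants. Our main result removes both assumptions in dimension three.

\begin{thm}\label{A}
Let $(M^3,g)$ be a complete Riemannian manifold satisfying \eqref{S} for some $\lambda>1$. Then for any $x\in M$ and $R>0$,
\[
\nu(B(x,R))\le C(\lambda)R^3.
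\]
\end{thm}

No topological, non-collapsing or pointwise curvature assumption is made. An elementary example shows that Carron's expectation is correct in all the remaining dimensions.

\begin{thm}\label{B}
For any $n\ge4$ and $\lambda>0$, there is a complete metric on $\R^n$ which satisfies \eqref{S} and the Euclidean Sobolev inequality, and for which $\nu(B(0,R))\ge cR^{n+a}$ for some $a,c>0$ and all $R\ge1$.
\end{thm}

One step towards Theorem \ref{A} is an estimate of the capacity $\capa(B)$ of a ball, that is, of the infimum of $\int|d\varphi|^2\di\nu$ over compactly supported Lipschitz functions with $\varphi\ge1$ on $B$. It holds in a larger range.

\begin{thm}\label{C}
Let $(M^3,g)$ be a complete Riemannian manifold satisfying \eqref{S} for some $\lambda>1/2$. Then $\capa(B(x,R))\le C(\lambda)R$ for any $x\in M$ and $R>0$. In particular, if the Sobolev inequality $\|\varphi\|_6^2\le S\|d\varphi\|_2^2$ holds on $C_c^\infty(M)$, then $\nu(B(x,R))\le C(\lambda)S^3R^3$.
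\end{thm}

Hyperbolic space satisfies $(\mathrm S_{1/2})$, so the range in Theorem \ref{C} is optimal. We do not know whether Theorem \ref{A} holds for $1/2<\lambda\le1$. The range $\lambda>1$ is enough for the following application.

\begin{crl}\label{D}
There is an absolute constant $C$ with the following property. If $M^3$ is a complete two-sided stable minimal hypersurface immersed in a four-manifold of non-negative sectional curvature, then its intrinsic balls satisfy $\nu(B(x,R))\le CR^3$.
\end{crl}

In $\R^4$ this is due to Chodosh and Li \cite{CL24,CL23}, and the Euclidean stable Bernstein problem has since been completed in \cite{HLW}. Ambient four-manifolds which in addition have uniformly positive scalar curvature and weakly bounded geometry are treated in \cite{CLS}.

Let us mention the other closely related results. Antonelli and Xu \cite{AX} bound the total volume of a closed manifold with a \emph{positive} spectral Ricci bound. A splitting theorem under a non-negative spectral bound is proved in \cite{APX,CMMR}. The known criteria for Euclidean volume growth are surveyed in \cite{Car20}. On a three-manifold with a pole, Castillon's argument can be repeated by applying the Gauss--Bonnet formula to geodesic spheres. In general this breaks down, because these spheres may have many components.

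To prove Theorem \ref{A} we use the idea of Carron, Mondello and Tewodrose \cite{CMT}, which builds on \cite{Stu,CMR}. If $u>0$ solves $\Delta u+\lambda\Ricm u=0$ with $\lambda>n-2$, and $h=\lambda^{-1}\log u$, then the time change $(M,e^{2h}g,e^{2h}\nu)$ satisfies a finite-dimensional Bakry-\'Emery condition. In \cite{CMT}, a Kato bound makes $h$ bounded, so that volume estimates transfer to $g$. Under \eqref{S} the function $h$ may be unbounded, and a curve along which it is large is a \emph{shortcut} for $g$. The example of Theorem \ref{B} is built around such a curve.

What remains useful is that a time change preserves the Dirichlet energy. We can thus play upper bounds for capacities, proved with $g$, against lower bounds given by the Poincar\'e inequality of the new space. This shows that shortcuts avoid the regular points of limit spaces of dimension two or three. As the regular set is connected, a $g$-ball can then cut off a large region only along a thin neck, and necks can be handled directly.

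The paper is organised as follows. Section \ref{TC} sets up the time change. Theorem \ref{C} is proved in Section \ref{cap}, and shortcuts are studied in Section \ref{short}. Section \ref{pfA} contains the proof of Theorem \ref{A}, and Section \ref{last} those of Corollary \ref{D} and Theorem \ref{B}.

\section{Time change under a spectral condition}\label{TC}

We use the convention $\Delta=\dv\nabla$. All balls are closed. Unless stated otherwise, $c$ and $C$ are positive constants depending on $\lambda$ only, and $a\asymp b$ means $cb\le a\le Cb$. We set $\cE(\varphi;E)=\int_E|d\varphi|^2\di\nu$ and $\cE(\varphi)=\cE(\varphi;M)$.

\subsection{The gauge function}

\begin{lemm}\label{gauge}
Assume \eqref{S} and $\Ricm\not\equiv0$, and let $0<\lambda'<\lambda$. Then $M$ is non-compact, and there is $h\in C^\infty(M)$ with $\Delta h+\lambda'|dh|^2\le-\Ricm$.
\end{lemm}

\begin{proof}
The assumptions force $M$ to be non-parabolic. Let $v$ be the Green potential of a positive smooth function with fast enough decay. Then $W=-\Delta v/v>0$ satisfies $\int W\varphi^2\di\nu\le\cE(\varphi)$. Choose a smooth $V$ with $\Ricm\le V\le\Ricm+(1/\lambda'-1/\lambda)W$. Then $-\Delta-\lambda'V\ge0$, so $\Delta u+\lambda'Vu=0$ has a positive solution \cite{FCS}. Take $h=(\log u)/\lambda'$.
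\end{proof}

\begin{defi}
A \emph{$\lambda$-triple} $(M,g,h)$ consists of a complete, non-compact, simply connected three-manifold with $\Ricm\not\equiv0$, and of a smooth function $h$ such that
\begin{equation}\label{eq:h}
\Delta h+\lambda|dh|^2\le-\Ricm.
\end{equation}
\end{defi}

Multiplying \eqref{eq:h} by $\varphi^2$ and integrating by parts, we see that a $\lambda$-triple satisfies \eqref{S}. If $\lambda>1/2$, it has one end. Indeed, by \cite{APX,CMMR}, a complete $n$-manifold with at least two ends which satisfies \eqref{S} with $\lambda>(n-1)/4$ has non-negative Ricci curvature.

When $\Ricm\equiv0$, Theorems \ref{A} and \ref{C} follow from the Bishop--Gromov theorem. Otherwise we lower $\lambda$ slightly, apply Lemma \ref{gauge} and pass to the universal cover. This does not decrease volumes of balls. Nor does it decrease their capacities, since a test function $\varphi$ can be pushed down by taking its $\ell^2$ norm on each fibre. \emph{Hence it suffices to prove both theorems for $\lambda$-triples.}

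\subsection{The Bakry-\'Emery condition}
In the rest of this section, $(M,g,h)$ is a $\lambda$-triple with $\lambda>1$. Set
\[
\bg=e^{2h}g,\qquad \mu=e^{2h}\nu=e^{-h}\nu_{\bg},\qquad N=3+\frac1{\lambda-1}.
\]
We write $\dist$, $B(x,r)$ for the distance and balls of $g$, and $\od$, $D(x,s)$ for those of $\bg$. Note that $\cE(\varphi;E)=\int_E|d\varphi|_{\bg}^2\di\mu$.

\begin{prop}
The metric $\bg$ is complete, and $(M,\od,\mu)$ is an $\RCD(0,N)$ space.
\end{prop}

\begin{proof}
The curvature bound is that of \cite[Section 2]{CMT}. By the conformal transformation laws and \eqref{eq:h},
\[
\Ric_{\bg}+\nabla^{\bg}dh-\frac{dh\otimes dh}{N-3}=\Ric_g-(\Delta h)g-\lambda\,dh\otimes dh\ge0.
\]
For completeness we adapt an argument of Fischer-Colbrie \cite{FC}; see also \cite{CMR}. Suppose that $\bg$ is incomplete. Fix $o$, and let $T<\infty$ be the supremum of the radii for which $D(o,\cdot)$ is compact. Join $o$ by $\bg$-minimizing geodesics to a divergent sequence of points in $\{\od(o,\cdot)<T\}$. Since $g$ is complete, they subconverge to a $\bg$-minimizing geodesic, parametrized by $g$-arclength $t\in[0,\infty)$, with $\int_0^\infty e^h\di t\le T$.

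Along this geodesic, for $t>0$, the function $r=\od(o,\cdot)$ is smooth and $|dr|=e^h$. Put $m=e^{-h}\Delta r$. Since $\nabla dr(\partial_t,\cdot)=e^hdh$,
\[
e^{-2h}|\nabla dr|^2\ge2|dh|^2-h'^2+\tfrac12(m-h')^2.
\]
The Bochner formula for $r$ and \eqref{eq:h} then give
\[
m'+\tfrac12m^2+(\lambda-\tfrac12)h'^2\le0.
\]
As $m$ does not blow up, $m\ge0$. Multiplying by $t$ and integrating,
\[
(\lambda-\tfrac12)\int_1^\tau t\,h'^2\di t\le m(1)+\int_1^\tau\big(m-\tfrac12tm^2\big)\di t\le m(1)+\tfrac12\log\tau.
\]
By Cauchy--Schwarz, $|h(\tau)|\le((2\lambda-1)^{-1/2}+o(1))\log\tau$. Since $\lambda>1$, this contradicts $\int_0^\infty e^h\di t<\infty$.
\end{proof}

\subsection{Comparing the two metrics}
From now on, \emph{lengths} of curves refer to $g$ and \emph{diameters} to $\od$. Averages $\varphi_D=\fint_D\varphi$ are taken with respect to $\mu$, and a set $Z$ \emph{fills} the fraction $\mu(Z\cap D)/\mu(D)$ of $D$. For $D=D(x,s)$, set
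\[
\ell(x,s)=s\max_De^{-h},\qquad \fc(x,s)=\frac{\mu(D)}{s^2},\qquad \vartheta(x,s)=\frac{\nu_{\bg}(D)}{s^3}.
\]
Clearly $D(x,s)\subset B(x,\ell(x,s))$, and $\ell(x,s)/s$ is continuous and non-decreasing in $s$.

\begin{lemm}\label{compare}
For any ball $D=D(x,s)$:
\begin{enumerate}[i)]
\item $\fint_De^h\le Cs/\ell(x,s)$, and $\ell(y,2s)\asymp\ell(x,s)$ for $y\in D(x,2s)$;
\item $\fc(x,s)\asymp\nu(D)/\ell(x,s)^2\asymp\vartheta(x,s)\,\ell(x,s)$;
\item $\nu(D(x,2s))\le C\nu(D)$, and $\nu(E)/\nu(D)\ge c\,(\mu(E)/\mu(D))^3$ for Borel $E\subset D$;
\item $\fint_D|\varphi-\varphi_D|^2\le C\cE(\varphi;D)/\fc(x,s)$ for Lipschitz $\varphi$;
\item $\cE(h;D)\le C\fc(x,s)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The space $(M,\od,\mu)$ satisfies the Bishop--Gromov inequality and the Poincar\'e inequality, which is iv). Hence positive superharmonic functions satisfy the weak Harnack inequality $\fint_Dv\le C\min_Dv$ (see \cite{SC}). The weighted Laplacian is $e^{-2h}\Delta$, so by \eqref{eq:h} this applies to $v=e^h$. With doubling, we get i). Next, $\nu=e^{-2h}\mu$ and $\nu_{\bg}=e^h\mu$, and H\"older's inequality gives $\mu(E)^3\le\nu(E)\,\nu_{\bg}(E)^2$. Together with i), this yields ii) and iii). Finally, $-\Delta h\ge|dh|^2$ implies $\int\varphi^2|dh|^2\di\nu\le4\cE(\varphi)$, and a cut-off function of $\od(x,\cdot)$ gives v).
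\end{proof}

\subsection{Limit spaces}
For constants $\alpha>0$ and $\beta$, $(M,\alpha^2g,h+\beta)$ is again a $\lambda$-triple. The distance $\od$ is multiplied by $\alpha e^\beta$, and $\ell$ by $\alpha$. So any given ball can be normalised to have $s=\ell(x,s)=1$.

For a sequence of $\lambda$-triples, $(M_i,x_i)\to(X,x)$ means pointed measured Gromov--Hausdorff convergence of $(M_i,\od,\mu/\mu(D(x_i,1)),x_i)$. A \emph{limit at scale $t_i$ based at $y_i$} is a subsequential limit of this kind, with distance $\od/t_i$ and base point $y_i$. Such limits exist and are non-compact $\RCD(0,N)$ spaces. We use the following known facts.

\begin{enumerate}[(R1)]
\item There is an integer $k=\dim X$ such that almost every point of $X$ is \emph{regular}, that is, has $\R^k$ as its unique tangent cone \cite{BS}. The dimension is lower semicontinuous \cite{Kit}, so $k\le3$. An $\RCD$ space of dimension one is a line, a half-line, a circle or a segment \cite{KL}.
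\item Almost every pair of points of $X$ is joined by a geodesic consisting of regular points \cite{CN,Den}.
\item Let $\gamma:[0,L]\to M$ be a unit speed $\bg$-minimizing geodesic with $L\le20$, and let $\delta>0$. There are $C,\alpha,r_0>0$, depending on $N$ and $\delta$ only, such that for $t,t'\in[\delta,L-\delta]$ and $r\le r_0$ \cite{CN,Den},
\[
\dist_{GH}\big(D(\gamma(t),r),D(\gamma(t'),r)\big)\le Cr|t-t'|^\alpha.
\]
\item Harmonic maps $z_i:D(x_i,R_i)\to\R^k$, with $R_i\to\infty$ and $z_i(x_i)=0$, are called \emph{splitting maps} if for each fixed $r$
\[
\fint_{D(x_i,r)}|\nabla^{\bg}dz_i|_{\bg}^2+\sum_{a,b}\big|\langle dz_i^a,dz_i^b\rangle_{\bg}-\delta_{ab}\big|\longrightarrow0.
\]
They exist along a subsequence if and only if $X=\R^k\times Y$ as a metric measure space, with $Y$ an $\RCD$ space or a point. In that case they are $C(N)$-Lipschitz on each fixed ball for large $i$, and they subconverge to the projection onto a factor $\R^k$ \cite{BPS,BNS}.
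\end{enumerate}

\section{A capacity estimate}\label{cap}

Theorem \ref{C} follows from the case $Z=\emptyset$ of the next proposition.

\begin{prop}\label{prop:cap}
Let $(M,g,h)$ be a $\lambda$-triple with $\lambda>1/2$. Let $o\in M$, $\rho>0$, and let $Z$ be a connected set, possibly empty, with $\dist(o,Z)\ge\rho$. Then there is a compactly supported Lipschitz function $\varphi$ such that
\[
\varphi=1\text{ on }B(o,\rho/10),\qquad\varphi=0\text{ on }Z,\qquad\cE(\varphi)\le C(\lambda)\rho.
\]
\end{prop}

We apply the Gauss--Bonnet formula to level sets, as is done for harmonic functions in \cite{Ste,MW,CL24}. Our function solves an elliptic equation, which controls the topology of its level sets. It is also close to a $1$-Lipschitz function, which ties it to the balls of $g$. Only the metric $g$ is used in this proof.

\begin{proof}
\emph{Step 1: the function.} Scale so that $\rho=3$, and let $r=\dist(o,\cdot)$. Take a smooth compact connected domain between $B(o,2)$ and $B(o,5/2)$. Add to it all components of its complement, except the unbounded one and the one containing $Z$. Remove $\{r<\varepsilon\}$ for a small $\varepsilon$, and call the result $\Omega$.

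For an integer $p\ge1$, set $a(w)=w+w^{2p+1}$. Let $f$ minimize
\[
\int_\Omega\frac{|df|^2}2+\frac{|df|^{2p+2}}{2p+2}
\]
subject to $f=0$ on $\{r=\varepsilon\}$ and $f=1$ on the rest of $\partial\Omega$. Extend $f$ to $M$ by these constants. Write $w=|df|$, and $\bn=\nabla f/w$ where $w>0$. The equation $\dv(a(w)\bn)=0$ is non-degenerate, so $f$ is smooth up to $\partial\Omega$ by \cite{Lie} and Schauder theory. By the maximum principle, $0\le f\le1$ and $w>0$ on $\partial\Omega$.

For $t\in(0,1)$, the maximum principle also shows that $\{f<t\}$ is connected and that $\{f>t\}$ has at most two components. Since $M$ is simply connected, each component of a regular level set $\Sigma_t$ separates $M$. So there are at most two such components, and
\begin{equation}\label{GB}
\int_{\Sigma_t}K_\Sigma\le8\pi.
\end{equation}

Comparison with $\min((r-\varepsilon)_+,1)$ gives $\int_\Omega w^{2p+2}\le(2p+2)\nu(\Omega)$. Therefore, as $p\to\infty$, the functions $f$ subconverge uniformly, and every limit is $1$-Lipschitz. For $p$ large we thus have
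\begin{equation}\label{near}
f\le(r-\varepsilon)_++\varepsilon/2,\qquad\int_{B(o,2\varepsilon)}w\le2\nu(B(o,2\varepsilon)).
\end{equation}
Put $k(w)=wa'(w)/a(w)$. Then $k\ge1$, $k(0)=1$, and $k\ge p+1$ on $[1,\infty)$. Define $\beta$ by $\beta(\varepsilon)=0$ and $\beta'(r)=2-(r-\varepsilon)/(2\varepsilon)$. On $\{\varepsilon\le r\le2\varepsilon\}$ and for large $p$,
\[
\dv(a(\beta')\nabla r)=a(\beta')\big(k(\beta')\beta''/\beta'+\Delta r\big)<0.
\]
By \eqref{near} and comparison, $f\le\beta(r)$ there. Hence $w\le2$ on $\{r=\varepsilon\}$. Below, the terms $O(\varepsilon)$ are uniform in $p\ge p(\varepsilon)$.

\emph{Step 2: an integral inequality.} On $\{w>0\}$, let $H=\dv\bn$ and $\II$ be the mean curvature and the second fundamental form of the level sets, and let $w_\bn=\partial_\bn w$. The equation reads $wH=-kw_\bn$. Set
\[
\Xi=wH\bn-\nabla^\Sigma w=w(H\bn-\nabla_\bn\bn),\qquad P=\frac{kw_\bn^2+|\nabla^\Sigma w|^2}{w}.
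\]
Then $\langle\Xi,\nabla w\rangle=-wP$. We also have $\dv(H\bn-\nabla_\bn\bn)=H^2-|\II|^2-\Ric(\bn,\bn)$. By the Gauss equation,
\begin{equation}\label{divXi}
\dv\Xi=w\big(H^2-|\II|^2-\Ric(\bn,\bn)\big)-P=w\big(2K_\Sigma-\mathrm{tr}_\Sigma\Ric\big)-P.
\end{equation}
To handle critical points, multiply $\Xi$ by $\chi(w/\delta)$, where $\chi$ is non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The extra term in the divergence is non-positive. Moreover,
\[
w(H^2-|\II|^2)\le\tfrac12wH^2\le\tfrac k2P\le\tfrac34P\qquad\text{where $w$ is small}.
\]
Integrating $\dv(\chi(w/\delta)\Xi)$ and letting $\delta\to0$, we find that $P$ is integrable. So is the positive part of $wK_\Sigma$.

Let $\xi(t)=(1-t)^m$ with $m\ge2$; below, $\xi$ and its derivatives are evaluated at $f$. Integrate $\dv(\chi(w/\delta)\xi^2\Xi)$ over $\Omega$. The only boundary term is on $\{r=\varepsilon\}$, and it has size $\int wH=O(\varepsilon)$. Let $\delta\to0$, and use \eqref{divXi}, Sard's theorem, the coarea formula and \eqref{GB}. This gives
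\[
\int_\Omega\xi^2P-\int_\Omega(\xi^2)'w^2H\le16\pi+2\int_\Omega\Ricm w\xi^2+O(\varepsilon).
\]
Now define
\[
\psi(w)=w^2+2a(w)\int_w^\infty\frac{s}{a(s)}\di s.
\]
Since $(\psi/a)'=w^2(1/a)'$, the Lipschitz field $\psi(w)\bn=(\psi/a)\,a\bn$ has divergence $w^2H$. Since $s\le a(s)\le2s$ on $[0,1]$, we have $\psi(w)\ge\max(w,w^2)$. Also $\psi$ is bounded on $[0,2]$ uniformly in $p$. Integrating by parts, and using $(\xi^2)''=(4-2/m)\xi'^2$, we obtain
\begin{equation}\label{main}
\Big(4-\frac2m\Big)\int_\Omega w\psi\,\xi'^2+\int_\Omega\xi^2P\le16\pi+2\int_\Omega\Ricm w\xi^2+O(\varepsilon).
\end{equation}

\emph{Step 3: the spectral condition.} Since $\lambda>1/2$, we can fix $\eta>0$ and $m$ such that $2(1+\eta)^2/\lambda<4-2/m$. Let $\phi=\max(1,w)^{1/2}\xi$. Apply \eqref{S} to the product of $\phi$ with a cut-off which rises from $0$ to $1$ on $\{\varepsilon\le r\le2\varepsilon\}$. By \eqref{near},
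\[
2\int_\Omega\Ricm w\xi^2\le\frac{2(1+\eta)}\lambda\int_\Omega|d\phi|^2+O(\varepsilon).
\]
Almost everywhere on $\{w\le1\}$ we have $|d\phi|^2=w^2\xi'^2\le w\psi\,\xi'^2$. On $\{w>1\}$, if $p\ge1/\eta$,
\[
|d\phi|^2\le(1+\eta)w^3\xi'^2+\frac{\xi^2}{4w}\Big(|\nabla^\Sigma w|^2+\big(1+\tfrac1\eta\big)w_\bn^2\Big)\le(1+\eta)w\psi\,\xi'^2+\frac{\xi^2P}4.
\]
These terms are absorbed by the left-hand side of \eqref{main}. Choosing $\varepsilon$ small and then $p$ large, we get
\[
\cE(\xi\circ f)\le\int_\Omega w\psi\,\xi'^2\le C(\lambda).
\]
By \eqref{near}, $f\le1/2$ on $B(o,3/10)$. So $\varphi=\min(1,2^m\xi\circ f)$ has the required properties.
\end{proof}

From here until the end of Section \ref{pfA}, all manifolds are $\lambda$-triples for a fixed $\lambda>1$. The next lemma converts energy into volume.

\begin{lemm}\label{cell}
Let $o,\rho,Z,\varphi$ be as in Proposition \ref{prop:cap}, and let $K\ge1$. Suppose that $y\in B(o,\rho/20)$, that $\ell(y,t)\le K\rho$, and that $Z$ fills at least $1/K$ of $D=D(y,t)$. Then
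\[
\nu(D)\le C(\lambda,K)\,\rho^2\,\cE(\varphi;D).
\]
\end{lemm}

\begin{proof}
We have $\varphi=1$ on $D(y,t/(20K))\subset B(y,\rho/20)$, and $\varphi=0$ on $Z$. Both sets fill a definite fraction of $D$. Hence $\fc(y,t)\le C(\lambda,K)\cE(\varphi;D)$ by Lemma \ref{compare} iv), and we conclude with Lemma \ref{compare} ii).
\end{proof}

\section{Shortcuts}\label{short}

The goal of this section is the following statement.

\begin{prop}\label{noshort}
Assume that $(M_i,x_i)\to(\R^2\times Y,x)$, where $Y$ may be a point, and that $\ell(x_i,1)=1$. Let $\sigma_i$ be curves from $x_i$ to $\{\od(x_i,\cdot)=1\}$. Then $\liminf\mathrm{length}(\sigma_i)>0$.
\end{prop}

\subsection{Non-collapsed balls}
The first lemma uses the chaining argument of Heinonen and Koskela \cite{HK}.

\begin{lemm}\label{descent}
For any $\vartheta_0>0$ there are $\varepsilon,\delta>0$, depending on $\lambda$ and $\vartheta_0$ only, with the following property. Suppose that
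\begin{equation}\label{NC}
\vartheta(p,t)\ge\vartheta_0\quad\text{whenever}\quad0<\tau\le1,\quad p\in D(y,2\tau),\quad\delta\tau\le t\le\tau.
\end{equation}
Then every curve in $D(y,2)$ of diameter at least $1$ has length greater than $\varepsilon\ell(y,1)$.
\end{lemm}

\begin{proof}
Call $\tau$ \emph{short} if $D(y,2\tau)$ contains a curve of diameter at least $\tau$ and length at most $\varepsilon\ell(y,\tau)$. If $\varepsilon<1/2$, small values of $\tau$ are not short, by continuity of $h$. It is therefore enough to reach a contradiction when some $\tau\le1$ is short and $\tau/4$ is not. We shall choose a large integer $A$, then $\varepsilon$, and then $\delta$.

Let $\ell_0=\ell(y,\tau)$, and fix $c_0=c_0(\lambda)$ with $\ell(y,\tau/4)\ge2c_0\ell_0$. Let $Z$ be the ball $D(y,t)$ for which $\ell(y,t)=c_0\varepsilon\ell_0$. Since $\tau/4$ is not short, the set $\{\od(y,\cdot)\ge\tau/4\}$ is at $g$-distance at least $2c_0\varepsilon\ell_0$ from $y$, hence at least $c_0\varepsilon\ell_0$ from $Z$.

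Since $\tau$ is short, this set contains a curve in $D(y,2\tau)$ of diameter at least $\tau/4$ and length at most $\varepsilon\ell_0$. Cutting it into $A$ pieces of equal length, we find an arc $\sigma$ of diameter at least $\tau/(4A)$ and length at most $\rho:=\varepsilon\ell_0/A$. Take $A\ge20/c_0$. Proposition \ref{prop:cap}, applied at a point of $\sigma$ with radius $20\rho$, gives $\varphi$ such that
\begin{equation}\label{upper}
\varphi=0\text{ on }Z,\qquad\varphi=1\text{ on }B(p,\rho)\text{ for all }p\in\sigma,\qquad\cE(\varphi)\le C\rho.
\end{equation}
We apply the Poincar\'e inequality only to balls with $\ell\ge\rho$. Their radii are at least $c\varepsilon\tau/A$. So with $\delta=c\varepsilon/A$, assumption \eqref{NC} gives $\fc\ge c\vartheta_0\ell$ for these balls.

Telescope the averages of $\varphi$ over the balls $D(y,2^{-j}\tau)$, down to the first one whose radius is at most that of $Z$. As $\ell$ is at least halved at each step, we get $|\varphi_{D(y,\tau)}|\le C(\vartheta_0A)^{-1/2}$. The Poincar\'e inequality on $D(y,3\tau)$ gives the same bound for $\varphi_{D(p,\tau)}$ when $p\in\sigma$. Fix $A$ so that this bound is at most $1/2$.

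Now let $p\in\sigma$. We have $\varphi=1$ on $D(p,t)$ as soon as $\ell(p,t)\le\rho$. Hence there is $j\ge0$ with $\ell(p,2^{-j}\tau)>\rho$ and
\[
|\varphi_{D(p,2^{-j}\tau)}-\varphi_{D(p,2^{-j-1}\tau)}|\ge\tfrac14(j+1)^{-2}.
\]
Since also $\ell(p,2^{-j}\tau)\ge C^{-j-1}\ell_0$, we obtain
\[
\cE\big(\varphi;D(p,2^{-j}\tau)\big)\ge c\vartheta_0\rho\,\frac{\max(1,C^{-j-1}/\varepsilon)}{(j+1)^4}\ge\Lambda(\varepsilon)\,2^{-j}\rho,
\]
where $\Lambda(\varepsilon)$ is independent of $j$ and tends to $\infty$ as $\varepsilon\to0$. By Vitali's lemma, we can select disjoint balls of this kind whose fivefold dilates cover $\sigma$. Their radii add up to at least $\tau/(40A)$. Thus $\cE(\varphi)\ge\Lambda(\varepsilon)\rho/(40A)$, which contradicts \eqref{upper} for small $\varepsilon$.
\end{proof}

To verify \eqref{NC} we use a degree argument, as in the proof of volume convergence \cite{Che}.

\begin{lemm}\label{degree}
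Assume that $(M_i,x_i)\to(X,x)$, and that $D(x,t)\subset X$ is isometric to a ball of $\R^3$ centred at $x$. Then $\liminf\vartheta(x_i,t)\ge c(\lambda)$. Moreover, along a subsequence there are $y_i\to x$ such that every limit at scales $t_i\to0$ based at $y_i$ is $\R^3$.
\end{lemm}

\begin{proof}
Suppose first that $X=\R^3$ and $t=1$, and let $z_i$ be splitting maps with values in $\R^3$. By the weak maximal inequality there are $y_i\to x$ such that the averages in (R4), taken over $D(y_i,r)$, tend to $0$ uniformly in $r\le1$. For any $t_i\in(0,1]$, the maps $(z_i-z_i(y_i))/t_i$ are then splitting maps at scale $t_i$. By (R4) and (R1), the corresponding limits are $\R^3$, and these maps subconverge to isometries. It follows that for large $i$,
\[
|z_i(p)-z_i(y_i)|\ge\tfrac12\od(p,y_i)\qquad\text{for all }p\in D(y_i,1/2).
\]
So $z_i(y_i)$ is a regular value with exactly one preimage in $D(y_i,1/2)$. By the degree modulo $2$, the image of this ball contains a ball of radius $1/4$. Since $z_i$ is $C(N)$-Lipschitz, $\vartheta(x_i,1)\ge c(\lambda)$.

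By contradiction, we deduce that $\vartheta(p,1)\ge c(\lambda)/2$ whenever $(M,\od,p)$ is sufficiently close to $(\R^3,0)$. In the general case, apply this at a small fixed multiple of $t$ to get the first claim.

For the second claim, choose $r_i\to0$ so slowly that the pointed Gromov--Hausdorff distance from $D(x_i,t)$ to $D(x,t)$ is $o(r_i)$. The first part of the proof, at scale $r_i$, provides $y_i$ and deals with the scales $t_i\le r_i$. The scales $t_i\ge r_i$ are covered by the choice of $r_i$.
\end{proof}

\subsection{Proof of Proposition \ref{noshort}}
We may pass to subsequences, and assume that $\sigma_i\subset D(x_i,1)$.

\emph{Case 1: $Y$ is not a point.} By (R1), $Y$ is a one-manifold, possibly with boundary. So every ball of radius $t\le1$ in $\R^2\times Y$ contains a Euclidean ball of radius $c(Y)t$. Lemma \ref{degree} provides $y_i\in D(x_i,1)$ such that all limits at scales $t_i\to0$ based at $y_i$ are $\R^3$. It also provides $\vartheta_0=\vartheta_0(\lambda,Y)$ such that, for any fixed $\delta$, condition \eqref{NC} holds at $y_i$ for large $i$. Indeed, along any sequence of scales $\tau_i\le1$, the limit is $\R^3$ or a dilation of $\R^2\times Y$. We conclude by Lemma \ref{descent}.

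\emph{Case 2: $Y$ is a point.} We show that Case 1 applies at a smaller scale along a large part of $\sigma_i$. Let $z_i$ be splitting maps with values in $\R^2$, and choose $\delta_i\to0^+$ such that $\fint_{D(x_i,2)}|\nabla^{\bg}dz_i|^2_{\bg}\le\delta_i^2$. For a large constant $A$, set
\[
F_i=\delta_i^{-1}|\nabla^{\bg}dz_i|_{\bg}^2+A^{-1}|dh|_{\bg}^2.
\]
By Lemma \ref{compare} v), $\fint_{D(x_i,2)}F_i\le\delta_i+C/A$.

For $y\in\sigma_i$, let $b(y)$ be the largest $b\in\{1,\frac12,\frac14,\dots\}$ such that
\begin{equation}\label{stop}
\mu(D(y,b/2))<2^{-9/4}\mu(D(y,b)).
\end{equation}
It exists because $M_i$ is a smooth three-manifold. For dyadic $t\in[b(y),1]$ we have $\mu(D(y,t))\ge t^{9/4}\mu(D(y,1))$. Call $y$ \emph{good} if $\fint_{D(y,t)}F_i\le t^{-5/4}$ for all these $t$, and attach to it the ball $D(y,b(y))$. To any other $y$, attach a ball $D(y,t)$ for which this inequality fails. Such a ball satisfies
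\begin{equation}\label{bad}
\int_{D(y,t)}F_i\di\mu\ge t\,\mu(D(y,1))\ge c\,t\,\mu(D(x_i,2)).
\end{equation}

If $y$ is good, the sum of $t(\fint_{D(y,t)}F_i)^{1/2}\le t^{3/8}$ over dyadic $t\in[b(y),1]$ is bounded. Telescoping with the Poincar\'e inequality has two consequences. First, $h_{D(y,b(y))}\le C+C\sqrt A$, so that
\[
\ell(y,b(y))\ge c(\lambda,A)\,b(y).
\]
Second, the averages of $|\langle dz_i^a,dz_i^b\rangle_{\bg}-\delta_{ab}|$ over all these balls tend to $0$ uniformly. We also have $t^2\fint_{D(y,t)}|\nabla^{\bg}dz_i|_{\bg}^2\le\delta_i$.

Hence, if the points $y_i$ are good, (R4) shows that any limit at scale $b(y_i)$ based at $y_i$ has the form $\R^2\times Y'$. The factor $Y'$ is not a point, by \eqref{stop} and since $2^{-9/4}<1/4$. We apply Case 1 at scale $b(y_i)/2$. It yields $c'>0$ such that, for large $i$ and every good $y$, the part of $\sigma_i$ in $D(y,b(y))$ has length at least $c'b(y)$.

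Select disjoint attached balls whose fivefold dilates cover $\sigma_i$. Their radii add up to at least $1/10$. By \eqref{bad}, those whose centre is not good contribute at most $C(\delta_i+1/A)$. This is less than $1/20$ if $A$ and $i$ are large. Therefore $\mathrm{length}(\sigma_i)\ge c'/20$. \qed

\begin{coro}\label{regular}
Assume that $(M_i,x_i)\to(X,x)$ with $\dim X\ge2$ and $\ell(x_i,1)=1$. If $y_i$ converges to a regular point and $\rho_i\to0$, then the diameter of $B(y_i,\rho_i)$ tends to $0$.
\end{coro}

\begin{proof}
By Lemma \ref{compare} i), $\ell(y_i,t)$ is bounded below for each fixed $t$. Choose $t_i\to0$ so slowly that $\rho_i/\ell(y_i,t_i)\to0$ and that the limit at scale $t_i$ based at $y_i$ is $\R^{\dim X}$. By Proposition \ref{noshort}, $B(y_i,\rho_i)\subset D(y_i,t_i)$ for large $i$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{pfA}

\subsection{Limits of dimension at least two}

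\begin{lemm}\label{dominant}
Assume that $(M_i,x_i)\to(X,x)$ with $\dim X\ge2$ and $\ell(x_i,1)=1$. Let $o_i\in M_i$ be arbitrary and $\rho_i\to0$. Then for any $r>0$, one component of $M_i\setminus B(o_i,\rho_i)$ fills a fraction $1-o(1)$ of $D(x_i,r)$.
\end{lemm}

\begin{proof}
Along a subsequence, the sets $B(o_i,\rho_i)$ converge locally to a closed set $E\subset X$, possibly empty. We claim that $X\setminus E$ has a component $U$ of full measure. If $E$ contains no regular point, this follows from (R2). If $E$ contains a regular point $y$, then $E=\{y\}$ by Corollary \ref{regular}. The tangent cone at $y$ is $\R^k$ with $k\ge2$, so two points of a small sphere about $y$ can be joined avoiding $y$. Hence $X\setminus\{y\}$ is connected, and the claim follows.

The set $U$ is exhausted by compact connected sets, each at positive distance from $E$. For large $i$, the points of $M_i$ close to such a set are joined to one another by chains of short $\bg$-geodesics which avoid $B(o_i,\rho_i)$. They thus lie in a single component.
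\end{proof}

\subsection{Limits of dimension one}
Assume that $(M_i,x_i)\to(X,x)$, where $X$ is a line or a half-line, and that $\ell(x_i,1)=1$. Let $\gamma_i$ be unit speed $\bg$-minimizing geodesics converging to the segment $D(x,5)\subset X$. We identify this segment with its parameter interval. On $D(x_i,4)$, the functions $\tau_i=\od(\gamma_i(0),\cdot)$ converge to the parameter.

\begin{lemm}\label{neck}
Let $J\subset D(x,2)$ be a compact interval which does not contain an endpoint of $X$. There are $a_i\to0^+$ and a constant $C_J$, independent of $i$, such that for large $i$:
\begin{enumerate}[i)]
\item $\od(p,\gamma_i(\tau_i(p)))\le a_i$ whenever $p\in D(x_i,4)$ and $\tau_i(p)\in J$;
\item for $t_i\in J$, every limit at scale $a_i$ based at $\gamma_i(t_i)$ has dimension at least two;
\item $C_J^{-1}a_i\le\ell(\gamma_i(t),a_i)\le C_Ja_i$ for all $t\in J$.
\end{enumerate}
\end{lemm}

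\begin{proof}
We work on a slightly larger interval $J'$ and with radii $r\le r_0$, where $r_0$ is small and fixed. Set
\[
e_i(t,r)=r^{-1}\dist_{GH}\big(D(\gamma_i(t),r),[-r,r]\big).
\]
The ball $D(\gamma_i(t),r)$ contains a segment of $\gamma_i$ of $\bg$-length $2r$. So $re_i(t,r)$ is comparable, up to absolute constants, to the largest distance from a point of this ball to $\gamma_i$. In particular there is an absolute $\eta>0$ such that $e_i(t,r)\ge2\eta$ whenever this distance is at least $r/2$. For fixed $i$, this is the case when $r$ is small. For fixed $r$, on the other hand, $e_i(\cdot,r)\to0$ uniformly on $J'$.

By (R3), we can cover $J'$ by finitely many overlapping intervals $J_m$, independent of $i$, on which each $e_i(\cdot,r)$ oscillates by at most $\eta/2$. Fix $t_m\in J_m$, and let $a_{i,m}$ be the largest $r\le r_0$ with $e_i(t_m,r)=\eta$. Then $a_{i,m}\to0$, and for $t\in J_m$,
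\begin{equation}\label{width}
e_i(t,a_{i,m})\ge\eta/2,\qquad e_i(t,r)<2\eta\quad\text{for }r\in[a_{i,m},r_0].
\end{equation}
Suppose that $p$ is at distance $d\le r_0$ from $\gamma_i$, with a nearest point in $\gamma_i(J_m)$. The second inequality forces $d<a_{i,m}$. So for $t$ interior to $J_m\cap J_{m'}$, we get $\eta/2\le e_i(t,a_{i,m'})\le Ca_{i,m}/a_{i,m'}$. Thus all the $a_{i,m}$ are comparable.

Set $a_i=2\max_ma_{i,m}$. Then i) holds, even on a neighbourhood of $J$. A limit as in ii) contains a line, and it is not a line by \eqref{width}. So ii) follows from (R1).

The upper bound in iii) follows from $\ell(x_i,4)\le C$. For the lower bound, let $t\in J$ and let $h_0$ be the minimum of $h$ on $D(\gamma_i(t),a_i)$. On $D=D(x_i,4)$, define
\[
\phi=\min(h,h_0)\ \text{ on }\{\tau_i\le t\},\qquad\phi=h_0\ \text{ on }\{\tau_i\ge t\}.
\]
By i), the two definitions agree on $\{\tau_i=t\}$. Hence $|d\phi|\le|dh|$, and Lemma \ref{compare} gives $\fint_D|\phi-\phi_D|^2\le C$ and $\fint_Dh_+\le C$. Both sets fill a fraction of $D$ which is bounded below, uniformly in $t\in J$. Therefore $h_0$ is bounded above.
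\end{proof}

\subsection{Balls without a dominant component}

\begin{prop}\label{alt}
There is $\kappa=\kappa(\lambda)\in(0,1)$, and for each $\theta\in(0,1)$ there is $K=K(\lambda,\theta)$, with the following property. Suppose that no component of $M\setminus B(o,\rho)$ fills more than $1-\theta$ of $D=D(x,s)$. Let $\sigma\subset D(x,s/2)$ be a curve of diameter at least $s/4$. Then:
\begin{enumerate}[i)]
\item there are disjoint balls $D(y_j,t_j)\subset D$, with $y_j\in\sigma$ and $\ell(y_j,t_j)\le K\rho$, whose union fills at least $\kappa$ of $D$;
\item if $\mathrm{length}(\sigma)\le\rho$, then $\nu(D)\le K\rho^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\kappa=200^{-N}$ and fix $\theta$. Consider a sequence of such configurations, normalised by $s=\ell(x_i,1)=1$, with $(M_i,x_i)\to(X,x)$. It suffices to prove i) and ii) along a subsequence, with some $K$ independent of $i$. Constants in this proof may therefore depend on the sequence.

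\emph{Case 1: $\dim X\ge2$.} By Lemma \ref{dominant}, $\rho_i$ is bounded below. So i) holds with a single ball of radius $1/2$.

Let $y_i\in D(x_i,1)$ converge to a regular point. By Corollary \ref{regular}, there is $\rho_0>0$ with $B(y_i,\rho_0)\subset D(y_i,1)$ for large $i$. Let $Z_i=D(p_i,1)$, where $\od(p_i,y_i)=3$. Proposition \ref{prop:cap} and Lemma \ref{cell}, applied to $y_i,\rho_0,Z_i$, show that $\nu(D(y_i,4))$ is bounded. This proves ii).

\emph{Case 2: $\dim X=1$.} The curves $\sigma_i$ subconverge to an interval of length at least $1/4$. Let $I$ be the concentric interval of length $1/8$. Choose $J\supset I$ as in Lemma \ref{neck}, so large that its interior fills more than $1-\theta/2$ of $D(x,1)$.

Let $\theta_1>0$ be small. By Lemma \ref{neck} ii), iii) and Lemma \ref{dominant}, there is $\varepsilon>0$ such that for large $i$:
\begin{itemize}
\item[$(*)$] for any $z\in M_i$ and $t\in J$, a component of $M_i\setminus B(z,\varepsilon a_i)$ fills more than $1-\theta_1$ of $D(\gamma_i(t),3a_i)$.
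\end{itemize}
By continuity, this component does not depend on $t$.

Suppose that $\rho_i\le\varepsilon a_i$, and apply $(*)$ with $z=o_i$. By Lemma \ref{neck} i), the set $D(x_i,1)\cap\{\tau_i\in J\}$ is covered by balls $D(\gamma_i(t),3a_i)$ with bounded overlap. So a component of $M_i\setminus B(o_i,\rho_i)$ fills at least $1-\theta/2-C(\lambda)\theta_1$ of $D(x_i,1)$. For small $\theta_1$ this contradicts the hypothesis. Hence
\begin{equation}\label{thin}
a_i\le\rho_i/\varepsilon.
\end{equation}

For large $i$ and each $t\in I$, there is $y\in\sigma_i$ with $\tau_i(y)=t$. By Lemma \ref{neck} i),
\[
D(\gamma_i(t),a_i)\subset D(y,2a_i)\subset D(\gamma_i(t),3a_i).
\]
The balls $D(y,2a_i)$ therefore cover $D(x_i,1)\cap\{\tau_i\in I\}$. By Vitali's lemma and the Bishop--Gromov inequality, a disjoint subfamily $\mathcal F_i$ fills at least $\kappa$ of $D(x_i,1)$. With \eqref{thin} and Lemma \ref{neck} iii), this proves i).

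For ii), cut $\sigma_i$ into at most $1+20\rho_i/(\varepsilon a_i)$ arcs of length at most $\varepsilon a_i/20$. Fix one arc and a point $z$ on it, and let $Z$ be the component given by $(*)$. For small $\theta_1$, it fills at least half of each ball of $\mathcal F_i$. Apply Proposition \ref{prop:cap} and Lemma \ref{cell} to $z,\varepsilon a_i,Z$. The balls of $\mathcal F_i$ centred on this arc then have total $\nu$-measure at most $Ca_i^3$. Summing over the arcs, and using Lemma \ref{compare} iii) and \eqref{thin},
\[
\nu(D(x_i,1))\le C\sum_{D'\in\mathcal F_i}\nu(D')\le Ca_i^2(a_i+\rho_i)\le C\rho_i^3.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $o\in M$ and $R>0$. Set
\[
\rho=20R,\qquad\theta=\kappa/4,\qquad L=\max_{B(o,\rho)}\od(o,\cdot).
\]
There is a curve $\sigma_0\subset D(o,L)$ of length at most $\rho$ which joins $o$ to a point at $\bg$-distance $L$. If no component of $M\setminus B(o,\rho)$ fills more than $1-5^{-N}\theta$ of $D(o,4L)$, then Proposition \ref{alt} ii) gives $\nu(D(o,4L))\le C\rho^3$, and we are done.

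Otherwise, let $Z$ be such a component, and let $\varphi$ be given by Proposition \ref{prop:cap}. For $x\in B(o,R)$, the set $Z$ fills more than $1-\theta$ of $D(x,L)$, and it misses small balls about $x$. So there is $s_x\in(0,L)$ such that $Z$ fills exactly $1-\theta$ of $D_x=D(x,s_x)$. As $\theta<1/2$, no component fills more, and Proposition \ref{alt} applies to $D_x$. Split $B(o,R)$ into
\[
E_1=\{x:\od(o,x)\le s_x/4\}\qquad\text{and}\qquad E_2=\{x:\od(o,x)>s_x/4\}.
\]

Let $x\in E_1$. The part of $\sigma_0$ up to its first point at $\bg$-distance $s_x/4$ from $o$ lies in $D(x,s_x/2)$. By Proposition \ref{alt} ii),
\[
\nu(D(o,s_x/4))\le\nu(D_x)\le C\rho^3.
\]
These concentric balls cover $E_1$, and their union has $\nu$-measure at most $C\rho^3$.

Let $x\in E_2$. A minimizing $g$-geodesic from $x$ to $o$ stays in $B(o,R)$. Let $\sigma$ be its part up to the first point at $\bg$-distance $s_x/4$ from $x$, and consider the balls given by Proposition \ref{alt} i). Those of which $Z$ fills less than half have total $\mu$-measure at most $2\theta\mu(D_x)$. The others thus fill at least $\kappa/2$ of $D_x$, and Lemma \ref{cell} applies to each of them. With Lemma \ref{compare} iii), we obtain
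\[
\nu(D_x)\le C\rho^2\cE(\varphi;D_x).
\]
Finally, select disjoint balls $D_{x_j}$, with $x_j\in E_2$, whose fivefold dilates cover $E_2$. By Lemma \ref{compare} iii), the total $\nu$-measure of these dilates is at most
\[
C\sum_j\nu(D_{x_j})\le C\rho^2\cE(\varphi)\le C\rho^3.
\]
Hence $\nu(B(o,R))\le C(\lambda)R^3$.
\end{proof}

\section{Stable hypersurfaces and higher dimensions}\label{last}

\subsection{Proof of Corollary \ref{D}}
The second fundamental form $\II$ of $M$ is trace-free. For a unit tangent vector $e$, the Gauss equation gives
\[
\Ric(e,e)\ge-|\II(e,\cdot)|^2\ge-\tfrac23|\II|^2.
\]
Since the ambient Ricci curvature is non-negative, stability implies $\int|\II|^2\varphi^2\di\nu\le\cE(\varphi)$. So $(\mathrm S_{3/2})$ holds, and Theorem \ref{A} applies. \qed

\subsection{Proof of Theorem \ref{B}}
Let $m=n-1\ge3$ and $a\in(0,1)$. On $\R^m\times\R$, consider the complete metric
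\[
g=dx^2+\psi(x)^2dz^2,\qquad\psi(x)=(1+|x|^2)^{a/2}.
\]
Its Ricci tensor is $-\nabla d\psi/\psi$ on $\R^m$, and it has the eigenvalue $-\Delta_{\R^m}\psi/\psi$ in the direction $\partial_z$. Since $\nabla d\psi/\psi\le a(1+|x|^2)^{-1}dx^2$, we have
\[
\Ricm\le\frac{ma}{1+|x|^2}.
\]
The field $x/(1+|x|^2)$ has $g$-divergence at least $(m-2)/(1+|x|^2)$. Integration by parts and Cauchy--Schwarz give
\[
\frac{(m-2)^2}4\int\frac{\varphi^2}{1+|x|^2}\di\nu\le\cE(\varphi).
\]
So \eqref{S} holds as soon as $4\lambda ma\le(m-2)^2$.

The axis $\{x=0\}$ is a shortcut: travelling along it first, we see that $B(0,2R)$ contains $\{|x|\le R,\ |z|\le R\}$. This set has volume at least $cR^{n+a}$.

It remains to prove the Sobolev inequality. Let $\varphi\in C_c^\infty$ and $I=\int|d\varphi|\di\nu$. Then
\[
\int\sup_z|\varphi|\di x\le\iint|\partial_z\varphi|\di x\di z\le I.
\]
The field $x/|x|$ has $g$-divergence at least $(m-1)/|x|$, so $\int|\varphi|\,|x|^{-1}\di\nu\le I$. As $|d\psi|\le\psi/|x|$, it follows that $\iint|\nabla_x(\psi\varphi)|\di x\di z\le2I$. By H\"older's inequality and the Sobolev inequality of $\R^m$,
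\[
\int|\varphi|^{\frac n{n-1}}\di\nu\le\Big(\int\sup_z|\varphi|\di x\Big)^{\frac1m}\int\|\psi\varphi(\cdot,z)\|_{L^{\frac m{m-1}}(\R^m)}\di z\le C(n)\,I^{\frac n{n-1}}.
\]
This is the Euclidean $L^1$ Sobolev inequality, and it implies the $L^2$ one. \qed

\begin{thebibliography}{CMMR}

\bibitem[APX]{APX} G. Antonelli, M. Pozzetta and K. Xu, \emph{A sharp spectral splitting theorem}, arXiv:2412.12707.

\bibitem[AX]{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem[BNS]{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).

\bibitem[BPS]{BPS} E. Bru\`e, E. Pasqualetto and D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces}, J. Eur. Math. Soc. 25 (2023).

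\bibitem[BS]{BS} E. Bru\`e and D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).

\bibitem[Car19]{Car19} G. Carron, \emph{Geometric inequalities for manifolds with Ricci curvature in the Kato class}, Ann. Inst. Fourier 69 (2019); arXiv:1612.03027.

\bibitem[Car20]{Car20} G. Carron, \emph{Euclidean volume growth for complete Riemannian manifolds}, Milan J. Math. 88 (2020); arXiv:2003.04009.

\bibitem[CMT]{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Kato meets Bakry-\'Emery}, arXiv preprint, 2023.

\bibitem[Cas]{Cas} P. Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. 81 (2006).

\bibitem[CMMR]{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.

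\bibitem[CMR]{CMR} G. Catino, P. Mastrolia and A. Roncoroni, \emph{Two rigidity results for stable minimal hypersurfaces}, Geom. Funct. Anal. 34 (2024).

\bibitem[Che]{Che} J. Cheeger, \emph{Degeneration of Riemannian metrics under Ricci curvature bounds}, Lezioni Fermiane, Scuola Normale Superiore, Pisa, 2001.

\bibitem[CL23]{CL23} O. Chodosh and C. Li, \emph{Stable anisotropic minimal hypersurfaces in $\R^4$}, Forum Math. Pi 11 (2023).

\bibitem[CL24]{CL24} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\R^4$}, Acta Math. 233 (2024).

\bibitem[CLS]{CLS} O. Chodosh, C. Li and D. Stryker, \emph{Complete stable minimal hypersurfaces in positively curved 4-manifolds}, arXiv:2202.07708.

\bibitem[CN]{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem[Den]{Den} Q. Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).

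\bibitem[FC]{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. 82 (1985).

\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[HK]{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).

\bibitem[HLW]{HLW} H. Hong, H. Li and G. Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

\bibitem[Kit]{Kit} Y. Kitabeppu, \emph{A sufficient condition to a regular set being of positive measure on $\RCD$ spaces}, Potential Anal. 51 (2019).

\bibitem[KL]{KL} Y. Kitabeppu and S. Lakzian, \emph{Characterization of low dimensional $\RCD^*(K,N)$ spaces}, Anal. Geom. Metr. Spaces 4 (2016).

\bibitem[Lie]{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

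\bibitem[MW]{MW} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

\bibitem[SC]{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem[Ste]{Ste} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).

\bibitem[Stu]{Stu} K.-T. Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).

\end{thebibliography}
\end{document}
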